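\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A matrix-tree theorem for bounded-degree spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $c_k(G)$ for the number of spanning trees of $G$ in which no degree exceeds $k$. Optimizing the Matrix-Tree Theorem over vertex weights gives an upper bound $\tau_k(G)$ for $c_k(G)$. It is proved that for every connected $n$-vertex graph and every $k \ge 2$,
$$
c_k(G) \;\le\; \tau_k(G) \;\le\; (Ck)^{n/(k-1)}\, c_{k+1}(G)
$$
where $C$ is an absolute constant. This is a counting version of the theorem of Singh and Lau, and it assumes nothing about density, regularity or expansion. The passage from $k$ to $k+1$ is unavoidable, and the exponent is optimal up to a factor of $2+o_k(1)$. The proof shows that in any matroid of rank $r$, rounding subject to $m$ linear constraints costs only $m\ln(1+r/m)+O(m)$ in entropy.
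We also prove Yuster's conjecture on $c_k(G)$ for graphs of minimum degree $n/k$, and show that the best constant in it is $1-\frac{\ln k}{2k}-O(\frac1k)$.
\end{abstract}

\section{Introduction}

Let $G$ be a connected graph on $n \ge 2$ vertices. We denote by $c(G)$ the number of its spanning trees, by $c_k(G)$ the number of those whose degrees are all at most $k$, and by $d(G)$ the product of the degrees of $G$. The Matrix-Tree Theorem expresses $c(G)$ as a determinant. Moreover, $c(G) \le d(G)$, and the results of Alon \cite{alon} and Kostochka \cite{kostochka} show that $c(G)^{1/n}$ is close to $d(G)^{1/n}$ whenever the minimum degree is large. One cannot expect such a complete picture for $c_k(G)$, since it is NP-hard to tell whether it is zero.

Estimates for $c_k(G)$ are available for dense graphs. For $k=2$, Cuckler and Kahn \cite{CK} found the number of Hamilton cycles of a Dirac graph up to a subexponential factor. The case $k \ge 3$ was taken up by Yuster \cite{yuster}. He proved that $c_k(G)^{1/n}/d(G)^{1/n}$ is bounded below by a constant that tends to $1$ with $k$ for several classes of graphs, all having minimum degree at least $n/(k+1)$.

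For arbitrary graphs, the {\em existence} problem is understood up to an additive error of one. F\"urer and Raghavachari \cite{FR} gave an algorithm that finds a spanning tree whose maximum degree is within one of the optimum. Following Goemans \cite{goemans}, Singh and Lau \cite{SL} proved that any fractional spanning tree with degrees at most $k$ can be rounded, at no extra cost, to a spanning tree with degrees at most $k+1$. Bansal \cite{bansal} obtained a randomized rounding with concentration properties when $k+2$ is allowed. These results do not say how many such trees there are. The general counting tools do not apply either. Those based on capacities \cite{gurvits,SV,AOV}, as well as the recent approximation scheme of Chen and Liu \cite{CL}, handle the common bases of two matroids, whereas degree bounds already in a bipartite graph amount to three.

Our main result is a counting theorem that holds in every graph. Given $y \in (0,1]^{V(G)}$, assign the weight $y_uy_v$ to each edge $uv$, and let $L(y)$ be the weighted Laplacian with one row and the corresponding column deleted. By the Matrix-Tree Theorem, $\det L(y)=\sum_T \prod_v y_v^{d_T(v)}$, where $T$ ranges over the spanning trees. Define
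$$
\tau_k(G) = \inf_{y \in (0,1]^{V(G)}} \frac{\det L(y)}{\prod_v y_v^{k}}\;, \qquad\qquad w_k = \left(e^{12}k\right)^{-1/(k-1)}\;.
$$
The logarithm of the ratio is convex in the variables $\ln y_v$, so $\tau_k(G)$ is given by a convex program in $n$ variables. Note that $w_k = 1-\frac{\ln k}{k}-O(\frac1k)$.

\begin{theorem}\label{t:main}
For every $k \ge 2$ and every connected $n$-vertex graph $G$,
$$
c_k(G) \le \tau_k(G) \qquad \text{and} \qquad c_{k+1}(G) \ge w_k^{\,n}\cdot\tau_k(G)\;.
$$
\end{theorem}

The first inequality is immediate, since each tree counted by $c_k(G)$ contributes at least $1$ to the ratio. The second is nearly tight in both respects. In Subsection \ref{sub:tight} we exhibit, for every $k \ge 2$, a graph with $\tau_k(G) \ge 1$ and $c_k(G)=0$. We also show that $w_k$ cannot be replaced by anything larger than $1-\frac{\ln k}{2k}+O(\frac1k)$. The proof gives the following explicit bounds as well.

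\begin{corollary}\label{c:main}
Let $k \ge 2$ and let $G$ be a connected $n$-vertex graph.\\
(a) Give the edges arbitrary positive weights, and choose a spanning tree with probability proportional to the product of its weights. If every vertex has expected degree at most $k$, then the tree has maximum degree at most $k+1$ with probability at least $w_k^{\,n}$.\\
(b) If $G$ is $\lambda$-edge-connected and has maximum degree at most $k\lambda/2$, then $c_{k+1}(G) \ge w_k^{\,n}(\lambda/2)^{n-1}$.
\end{corollary}

For the uniform spanning tree, the expected degree of $v$ is the sum of the effective resistances of the edges at $v$. Whenever these sums are at most $k$, part (a) gives $c_{k+1}(G)^{1/n} \ge w_k\, c(G)^{1/n}$, however sparse or irregular $G$ may be.

Our second result concerns dense graphs, where the additive one can be removed. Win \cite{win} proved that a connected graph with minimum degree at least $(n-1)/k$ has $c_k(G)>0$, and this degree bound is best possible. Yuster \cite{yuster} conjectured that for every $k \ge 3$, minimum degree $n/k$ forces $c_k(G)^{1/n} \ge (1-o_n(1))\,d(G)^{1/n} z_k^\dagger$, where the $z_k^\dagger$ are positive constants tending to $1$. He proved such a bound for large $k$ under the stronger assumption that the minimum degree is at least $\frac nk(1+3\sqrt{\ln k/k})$. We prove the conjecture, already at Win's threshold. Put
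$$
\pi_j = \frac{j^je^{-j}}{j!}\;, \qquad \gamma_k = 1+\frac{k}{(k-1)(k-2)}\;, \qquad z_k^\dagger = \frac{(\pi_{k-1})^{1/(k-1)}}{\gamma_k}\;.
$$

\begin{theorem}\label{t:win}
Fix $k \ge 3$. If $G$ is a connected $n$-vertex graph with minimum degree at least $\frac{n-1}{k}$, then
$$
c_k(G)^{1/n} \ge (1-o_n(1))\,d(G)^{1/n}\cdot z_k^\dagger\;.
$$
\end{theorem}

No constant larger than $(\pi_{k-1})^{1/k}$ is possible, even for minimum degree $n/k$ (Subsection \ref{sub:tight}). By Stirling's formula, both this quantity and $z_k^\dagger$ are $1-\frac{\ln k}{2k}-O(\frac1k)$, so the rate of convergence in the conjecture is determined. Table \ref{table:1} compares the two. It remains open whether the same rate is the correct one in Theorem \ref{t:main}.

\begin{table}[ht]
\centering
\setlength\extrarowheight{3pt}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$k$ & $3$ & $4$ & $5$ & $10$ & $100$\\
\hline
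$z_k^\dagger$ (rounded down) & $0.208$ & $0.364$ & $0.469$ & $0.700$ & $0.958$\\
\hline
$(\pi_{k-1})^{1/k}$ (rounded up) & $0.647$ & $0.688$ & $0.722$ & $0.817$ & $0.969$\\
\hline
\end{tabular}
\caption{Lower and upper bounds for the best constant in Yuster's conjecture.}
\label{table:1}
\end{table}

\begin{problem}
Does Theorem \ref{t:main} hold with $w_k=(Ck)^{-1/(2k)}$ for some absolute constant $C$?
\end{problem}

Theorem \ref{t:main} rests on a general statement about matroids, Theorem \ref{t:entropy}, which turns a cost-preserving rounding theorem into a counting theorem. We prove it by examining second derivatives at a point where the loss of entropy, minus a penalty, is largest. The idea of maximizing an entropy deficit and then taking a covariance trace comes from the proof of the perfect-matching entropy conjecture by OpenAI \cite{openai}. There the comparison is with explicit sums over single coordinates, and the error is linear in the number of vertices. Here we compare with the maximum entropy distribution of the matroid itself, so that only the extra constraints are paid for, and a logarithmic penalty makes each of them cheap. These two changes are what allow $w_k$ to tend to $1$. The quantity $\sum x_e(1-x_e)$ in our penalty also serves as a potential in \cite{bansal}. For entropy bounds on rounding in the cube, see Akbas and Sra \cite{AS}.

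The proof of Theorem \ref{t:win} is independent of this. It follows the plan of \cite{yuster}: count forests with few components by letting each vertex choose a neighbor, as in \cite{alon}, and then edit each forest into a tree. Both steps have to be done differently at the threshold, where there may be no spare degree at all.

Section \ref{sec:entropy} proves the matroid theorem, and Section \ref{sec:main} derives Theorem \ref{t:main} and gives the extremal examples. Section \ref{sec:forest} treats the editing of forests, and Section \ref{sec:win} proves Theorem \ref{t:win}. Logarithms and entropies are natural, and sets are identified with their characteristic vectors. We write $d(v)$ and $N(v)$ for the degree and the neighborhood of $v$ in $G$. Only in Section \ref{sec:win} is $n$ assumed to be large in terms of $k$.

\section{Rounding with a small loss of entropy}\label{sec:entropy}

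Let $E$ be a finite set. For a nonempty family $\cA \subseteq \{0,1\}^E$, let $P(\cA)$ be its convex hull. For $x \in P(\cA)$, let $H_\cA(x)$ be the largest entropy of a random element $X$ of $\cA$ with $\E X=x$.

\begin{theorem}\label{t:entropy}
Let $\cB$ be the family of bases of a matroid of rank $r$ on $E$, and let $m>0$ be real. Let $Q$ consist of the points of $P(\cB)$ that satisfy a given finite system of linear inequalities, and suppose that at each point of $Q$ at most $m$ of these inequalities are tight. If $\cA \subseteq \cB$ satisfies $Q \subseteq P(\cA)$, then for all $x \in Q$,
$$
H_\cA(x) \ge H_\cB(x)-m\ln\left(1+\frac rm\right)-12m\;.
$$
\end{theorem}

We first recall some standard facts. Let $h(t)=-t\ln t-(1-t)\ln(1-t)$. By subadditivity, $0 \le H_\cA(x) \le \sum_e h(x_e)$. The function $H_\cA$ is concave, and it is upper semicontinuous by compactness. As its domain is a polytope, it is continuous \cite[Theorem 10.2]{rockafellar}.

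For $x \in P(\cB)$, let $\Phi$ be the face of $P(\cB)$ that has $x$ in its relative interior, and let $U$ be the linear space parallel to $\Phi$. Put $v_e=x_e(1-x_e)$ and $E'=\{e : v_e>0\}$. Vectors of $U$ vanish outside $E'$. The distribution attaining $H_\cB(x)$ is supported on $\cB\cap\Phi$, where the probability of $B$ is proportional to $e^{\theta\cdot B}$ for some vector $\theta$. Its covariance matrix $\Sigma$ has image $U$ and diagonal entries $v_e$. We equip $U$ with the Euclidean norm given by
$$
\|u\|^2 = u^{T}\Sigma^{+}u = \max_{y \in \mathbb{R}^E}\left(2y\cdot u-y^{T}\Sigma y\right),
$$
where $\Sigma^+$ is the pseudoinverse. On the relative interior of $\Phi$, the function $-H_\cB$ is the Legendre transform of $\theta \mapsto \ln\sum_{B \in \cB\cap\Phi}e^{\theta\cdot B}$, whose Hessian is the covariance matrix (see \cite[Section 3]{WJ}). Hence $H_\cB$ is smooth there, and
\begin{equation}\label{e:hessian}
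\frac{d^2}{ds^2}H_\cB(x+su)\Big|_{s=0} = -\|u\|^2 \qquad \text{for all } u \in U\;.
\end{equation}

The next lemma is all that we need to know about $\cA$.

\begin{lemma}\label{l:concave}
For every $e \in E$, the function $x \mapsto H_\cA(x)-h(x_e)$ is concave on $P(\cA)$.
\end{lemma}
\begin{proof}
Its value at $x$ is the maximum of the conditional entropy $H(X \mid X_e)$ over all $X \in \cA$ with mean $x$. Conditional entropy is a concave function of the distribution of $X$. So it suffices to mix the optimal distributions of two given points.
\end{proof}

The matroid structure enters through the theorem of Anari, Oveis Gharan and Vinzant \cite{AOV} that $\sum_{B \in \cB}\prod_{e \in B}z_e$ is log-concave on the positive orthant for every matroid.

\begin{lemma}\label{l:matroid}
In the notation above, every $u \in U$ satisfies
$$
\sum_{e \in E'}\frac{u_e^2}{x_e} \le \|u\|^2 \qquad\text{and}\qquad \sum_{e \in E'}\frac{u_e^2}{v_e} \le 2\|u\|^2\;.
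$$
\end{lemma}
\begin{proof}
The bases in $\Phi$ are those that maximize some linear function, so they are the bases of a matroid. If $X$ attains $H_\cB(x)$, then $g(z)=\E\prod_{e \in X}z_e$ is obtained from the basis polynomial of this matroid by positive rescalings, and is therefore log-concave. The Hessian of $\ln g$ at the all-ones vector is $\Sigma-\mathrm{diag}(x)$. Thus $y^T\Sigma y \le \sum_e x_ey_e^2$ for all $y$. Taking $y_e=u_e/x_e$ on $E'$ and $y_e=0$ elsewhere in the formula for $\|u\|^2$ gives the first inequality.

The complement of $X$ has the same covariance matrix, and it is a random base of the dual matroid of the same form. Hence also $\sum_{e \in E'}u_e^2/(1-x_e) \le \|u\|^2$. Adding the two bounds gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:entropy}]
Let $\sigma(t)=\frac23\left(1-t^{3/2}-(1-t)^{3/2}\right)$. Since $1/(1+\sqrt t) \le 1-t/2$ on $[0,1]$, we have
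$$
0 \le \sigma(t) = \frac23\,t(1-t)\left(\frac1{1+\sqrt t}+\frac1{1+\sqrt{1-t}}\right) \le t(1-t)\;.
$$
Also, for $0<t<1$,
$$
\sigma''(t) = -\frac{\sqrt t+\sqrt{1-t}}{2\sqrt{t(1-t)}} \le -\frac1{2\sqrt{t(1-t)}}\;.
$$
Define
$$
S_1(x)=\sum_e x_e(1-x_e)\;, \qquad S_2(x)=\sum_e\sigma(x_e)\;, \qquad
\Pi = m\ln\left(1+\frac{S_1}{m}\right)+\frac{6mS_2}{m+S_2}\;.
$$
On $P(\cB)$ we have $0 \le S_2 \le S_1 \le r$, so $0 \le \Pi \le m\ln(1+r/m)+6m$. It is therefore enough to show that the continuous function $H_\cB-H_\cA-\Pi$ is at most $6m$ on $Q$. From now on, $x$ is a point of $Q$ at which this function is largest, and $U,\Sigma,E',v_e$ refer to $x$. We will prove that $H_\cB(x) \le 6m$, which suffices because $H_\cA$ and $\Pi$ are nonnegative.

Let $U_0$ be the subspace of $U$ on which the linear forms of the inequalities tight at $x$ vanish. Its codimension in $U$ is at most $m$. For $u \in U_0$ and $|s|$ small we have $x+su \in Q \subseteq P(\cA)$. Put
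$$
\varepsilon=\frac{m}{m+S_1(x)}\;, \qquad a_e=2\varepsilon v_e+3\varepsilon^2\sqrt{v_e}\;.
$$
Each of the two terms of $\Pi$ is an increasing concave function of $S_1$ or of $S_2$. At $x$, the derivatives of these two functions are $\varepsilon$ and $6m^2/(m+S_2)^2 \ge 6\varepsilon^2$. So for $u \in U_0$ the chain rule gives
\begin{equation}\label{e:penalty}
\frac{d^2}{ds^2}\Pi(x+su)\Big|_{s=0} \le -\sum_{e \in E'}\left(2\varepsilon+\frac{3\varepsilon^2}{\sqrt{v_e}}\right)u_e^2 = -\sum_{e \in E'}\frac{a_eu_e^2}{v_e}\;.
\end{equation}

Fix $e \in E'$ and $u \in U_0$. Along the line $x+su$, write $H_\cB-H_\cA-\Pi$ as
$$
\Big[H_\cB(x+su)-h(x_e+su_e)-\Pi(x+su)\Big]+\Big[h(x_e+su_e)-H_\cA(x+su)\Big]\;.
$$
The sum has a local maximum at $s=0$, and the second bracket is convex by Lemma \ref{l:concave}. Taking symmetric second differences, we see that the first bracket, which is smooth, has a nonpositive second derivative at $0$. By \eqref{e:hessian}, \eqref{e:penalty} and $h''(x_e)=-1/v_e$, it follows that
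\begin{equation}\label{e:point}
(1+a_e)\,\frac{u_e^2}{v_e} \le \|u\|^2 \qquad \text{for all } e \in E' \text{ and } u \in U_0\;.
\end{equation}

We next show that \eqref{e:point} cannot hold for many coordinates on a subspace of small codimension. Choose an orthonormal basis $u^1,\ldots,u^q$ of $U$, with respect to $\|\cdot\|$, whose first $p$ members span $U_0$. Then $q-p \le m$ and $\sum_{j}u^j(u^j)^T=\Sigma$. In particular, $\sum_j (u^j_e)^2=v_e$. For $e \in E'$, the vector $u=\sum_{j \le p}u^j_e\,u^j$ lies in $U_0$ and satisfies $u_e=\|u\|^2=\sum_{j \le p}(u^j_e)^2$. By \eqref{e:point}, this number is at most $v_e/(1+a_e)$. Hence $\sum_{j>p}(u^j_e)^2/v_e \ge a_e/(1+a_e)$. Summing over $e$ and applying Lemma \ref{l:matroid} to each $u^j$ with $j>p$, we obtain
\begin{equation}\label{e:trace}
\sum_{e \in E'}\frac{a_e}{1+a_e} \le \sum_{j>p}\sum_{e \in E'}\frac{(u^j_e)^2}{v_e} \le 2m\;.
\end{equation}

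Let $R=\sum_e\sqrt{v_e}$. As $v_e \le \frac14$, we have $a_e \le \frac12\varepsilon+\frac32\varepsilon^2$ and $S_1(x) \le R/2$. So \eqref{e:trace} yields
$$
2\varepsilon S_1(x)+3\varepsilon^2R = \sum_e a_e \le 2m+\varepsilon m+3\varepsilon^2m\;.
$$
Substituting $\varepsilon S_1(x)=m-\varepsilon m$ and dividing by $3\varepsilon^2$ gives
$$
R \le m+\frac m\varepsilon = 2m+S_1(x) \le 2m+\frac R2\;,
$$
so $R \le 4m$. Finally, the inequality $\ln(1/t) \le (1-t)/\sqrt t$ on $(0,1]$ implies $h(t) \le \sqrt{2t(1-t)}$. Therefore $H_\cB(x) \le \sum_e h(x_e) \le \sqrt2\,R < 6m$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{sec:main}

Here $\cB$ is the family of spanning trees of $G$, which are the bases of a matroid of rank $n-1$, and $\cA$ is the family of those with maximum degree at most $k+1$. For a vector $x$ on the edges, let $d_x(v)=\sum_{e \ni v}x_e$, and let
$$
Q=\{x \in P(\cB) \,:\, d_x(v) \le k \text{ for all } v \in V(G)\}\;.
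$$

\subsection{The lower bounds}

We use the theorem of Singh and Lau in the following form.

\begin{lemma}[\cite{SL}]\label{l:SL}
For every $x \in Q$ and every assignment of costs to the edges, some tree in $\cA$ costs at most as much as $x$. \qed
\end{lemma}

The signs of the costs do not matter, since all points of $P(\cB)$ have the same coordinate sum. Thus no hyperplane separates a point of $Q$ from $\cA$, which means that $Q \subseteq P(\cA)$.

\begin{lemma}\label{l:loss}
Every $x \in Q$ satisfies $H_\cA(x) \ge H_\cB(x)+n\ln w_k$.
\end{lemma}
\begin{proof}
Consider a point $x' \in Q$, and let $W$ be the set of vertices with $d_{x'}(v)=k$. If $W$ is nonempty, then a spanning tree has at most $|W|-1$ edges inside $W$, so the degrees in $W$ add up to at most $(n-1)+(|W|-1)$. Averaging over trees gives $k|W| \le n+|W|-2$. Hence Theorem \ref{t:entropy} applies with $r=n-1$ and $m=(n-1)/(k-1)$. As $1+r/m=k$, the loss is at most $m\ln(e^{12}k) \le -n\ln w_k$.
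\end{proof}

The following is the usual duality between capacity and entropy.

\begin{lemma}\label{l:dual}
If $Q$ is empty then $\tau_k(G)=0$. Otherwise, $\ln\tau_k(G)=\max_{x \in Q}H_\cB(x)$.
\end{lemma}
\begin{proof}
Put $y_v=e^{-t_v}$. By the Gibbs variational principle,
$$
\ln\tau_k(G)=\inf_{t \ge 0}\,\ln\sum_{T \in \cB}e^{\sum_v t_v(k-d_T(v))}
=\inf_{t \ge 0}\,\max_{x \in P(\cB)}\Big(H_\cB(x)+\sum_v t_v(k-d_x(v))\Big)\;.
$$
The last expression is affine in $t$, and it is continuous and concave in $x$ on a compact convex set. By the minimax theorem we may exchange the infimum and the maximum. For a fixed $x$, the infimum is $H_\cB(x)$ if $x \in Q$, and $-\infty$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Only the second inequality needs proof, and we may assume that $Q$ is nonempty. Choose $x \in Q$ with $H_\cB(x)=\ln\tau_k(G)$. By Lemma \ref{l:loss},
$$
\ln c_{k+1}(G)=\ln|\cA| \ge H_\cA(x) \ge \ln\tau_k(G)+n\ln w_k\;. \qedhere
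$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
(a) Let $\mu$ be the distribution of the random tree and let $x \in Q$ be its mean. Let $\nu$ be the distribution on $\cA$ attaining $H_\cA(x)$. Since $\ln\mu(T)$ is an affine function of $T$, its expectation under $\nu$ is the same as under $\mu$, namely $-H(\mu)$. By Jensen's inequality and Lemma \ref{l:loss},
$$
\ln\mu(\cA) \ge \E_\nu\ln\frac{\mu(T)}{\nu(T)}=H_\cA(x)-H(\mu) \ge H_\cA(x)-H_\cB(x) \ge n\ln w_k\;.
$$

(b) After doubling each edge, $G$ becomes $2\lambda$-edge-connected, so it has $\lambda$ edge-disjoint spanning trees by the theorem of Tutte and Nash-Williams. Their average $x$ has all coordinates at most $2/\lambda$, and so it lies in $Q$. We now use the inequality $H_\cB(x) \ge \sum_e x_e\ln(1/x_e)$ of \cite{AOV}. (The difference of the two sides vanishes at the vertices of $P(\cB)$, and it is concave by \eqref{e:hessian} and Lemma \ref{l:matroid}.) It gives $H_\cB(x) \ge (n-1)\ln(\lambda/2)$, and Lemma \ref{l:loss} finishes the proof.
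\end{proof}

\subsection{Graphs for which the bounds are nearly tight}\label{sub:tight}

Take a $3$-connected cubic graph $G_0$ that has no Hamilton path \cite{zamfirescu}, say with $n_0$ vertices. Form $G$ by attaching $k-2$ pendant edges to each vertex. Then $c_k(G)=0$. A nonempty proper subset $S$ of $V(G_0)$ spans at most $\frac32(|S|-1)$ edges. So by Edmonds' description of the spanning tree polytope, the constant vector $\frac{2(n_0-1)}{3n_0}$ lies in the polytope of $G_0$. Giving the pendant edges the value $1$ extends it to a point of $Q$. Hence $\tau_k(G) \ge 1$ by Lemma \ref{l:dual}.

Next, let $K=k-1$ and let $G$ be the complete bipartite graph with parts of orders $a$ and $Ka$. It has $n=ka$ vertices and minimum degree $n/k$. In a uniform spanning tree the expected degrees are $(n-1)/a$ and $(n-1)/(Ka)$, both less than $k$. So $\tau_k(G)=c(G)$ by Lemma \ref{l:dual}.

By the classical count of bipartite trees with given degrees, the degrees in the first part, each reduced by one, have the multinomial distribution with $Ka-1$ trials and $a$ equally likely outcomes. No vector is more likely than $(K,\ldots,K,K-1)$, whose probability is
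$$
\frac{(Ka)!}{K!^{\,a}\,a^{Ka}}=\frac{(\pi_K)^a}{\pi_{Ka}} \le e\sqrt n\,(\pi_K)^{a}\;.
$$
There are $a$ possible vectors with all entries at most $K$, and at most $\binom{2a}{a-1} \le 4^a$ with all entries at most $K+1$. Therefore, as $a \to \infty$,
$$
c_{k+1}(G)^{1/n} \le (1+o_n(1))(4\pi_K)^{1/k}\,\tau_k(G)^{1/n}\;, \qquad
c_k(G)^{1/n} \le (1+o_n(1))(\pi_K)^{1/k}\,d(G)^{1/n}\;,
$$
where we used $c(G) \le d(G)$. Since $\pi_K=\Theta(k^{-1/2})$, these are the upper bounds claimed in the introduction.

\section{Repairing a forest at Win's threshold}\label{sec:forest}

A {\em $k$-forest} of $G$ is a spanning forest with maximum degree at most $k$, and a vertex is {\em full} if its degree in the forest is $k$. An {\em edit} is the addition or deletion of one edge. The next lemma differs from its counterpart in \cite[Section 2]{yuster} in that it puts no limit on the number of full vertices. Cases (b) and (c) of the proof use exchanges from that paper.

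\begin{lemma}\label{l:repair}
Let $k \ge 3$ and let $G$ be a connected $n$-vertex graph with minimum degree $\delta \ge (n-1)/k$. Every $k$-forest with $t$ components can be turned into a spanning tree with maximum degree at most $k$ by $O(kt\ln n)$ edits.
\end{lemma}
\begin{proof}
Let $F$ be a disconnected $k$-forest. It suffices to reach a $k$-forest with one component fewer in $O(k\ln n)$ edits. There are three cases.

{\em Case (a): some component $T$ of $F$ has $s \le \delta$ vertices.}
Take $u \in T$ of degree at most $1$ in $F$. Let $Z=N(u)\setminus V(T)$ and $p=|Z|$, so that $p \ge \delta-s+1 \ge 1$. If some $z \in Z$ is not full, we add $uz$ and are done. If $z,z' \in Z$ are adjacent in $F$, we replace $zz'$ by $uz$ and $uz'$ and are again done, as $k \ge 3$. So assume that $Z$ consists of full vertices and is independent in $F$.

Deleting $Z$ breaks the components of $F$ that meet $Z$ into subtrees, which we call {\em pieces}. Shrinking each piece to a point gives a forest with $kp$ edges in which the $p$ vertices of $Z$ have degree $k$. Hence there are at least $(k-1)p+1$ pieces, and at least $(k-2)p+2 \ge k$ of them are leaves of the shrunken forest. Let $s'$ be the least order of such a leaf piece. Counting vertices, and then using $kp \ge n-1-k(s-1)$, we get
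$$
n \ge s+p+(k-1)p+1+k(s'-1) \ge n+s-k(s-1)+k(s'-1)\;.
$$
Thus $0 \le s'-1 < (1-\frac1k)(s-1)$. In particular, this situation does not occur when $s=1$. The leaf piece of order $s'$ hangs from some $z \in Z$ by a single edge. Delete this edge and add $uz$. The new $k$-forest has as many components as $F$, and one of them has order $s'$. We repeat the argument with that component. Since $s-1$ decreases geometrically, we are done after $O(k\ln n)$ rounds.

{\em Case (b): some edge $xy$ of $G$ joins two components, and $x$ is not full.}
If $y$ is not full either, add $xy$. Otherwise, one of the $k$ branches at $y$ has at most $(n-1)/k \le \delta$ vertices. Cut off this branch and add $xy$. This leads to Case (a).

{\em Case (c): every edge of $G$ between two components has two full ends.}
As $G$ is connected, there is such an edge $xy$, and we may assume that the component $T$ of $y$ has at most $n/2$ vertices. Some branch $B$ at $y$ has $b \le n/(2k)$ vertices. Let $u \in B$ be a leaf of $F$. It is not full, so $N(u) \subseteq V(T)$, and $u$ has at least $\delta-b+1 \ge n/k-b$ neighbors in $T-B$.

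A tree on $q \ge 2$ vertices has at most $(q-2)/(k-1)$ vertices of degree $k$. Applied to $T-B$ together with the edge from $y$ to $B$, this shows that $T-B$ contains fewer than $(n/2-b)/(k-1)$ full vertices. Since $b \le n/(2k)$, we have $(n/2-b)/(k-1) \le n/k-b$. So $u$ has a neighbor $u'$ in $T-B$ that is not full. Add $uu'$ and delete the edge from $y$ to $B$. The vertex sets of the components are unchanged and $y$ is no longer full, so Case (b) applies.
\end{proof}

\section{Proof of Theorem \ref{t:win}}\label{sec:win}

We would like each vertex to choose a random neighbor so that no vertex is chosen more than $k-1$ times. If the choices are uniform, a vertex may be chosen $k$ times on average. Our first lemma corrects this by a small change in the probabilities.

\begin{lemma}\label{l:flow}
Let $\rho \ge 3$ be real, let $\gamma=1+\frac{\rho}{(\rho-1)(\rho-2)}$, and let $G$ be an $n$-vertex graph with minimum degree at least $n/\rho$. There are numbers $p_{vu}$, one for each ordered pair of adjacent vertices, such that
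$$
0 \le p_{vu} \le \frac{\gamma}{d(v)}\;, \qquad \sum_{u}p_{vu}=1 \ \text{ for all } v\;, \qquad \sum_{v}p_{vu} \le \rho-1 \ \text{ for all } u\;.
$$
\end{lemma}
\begin{proof}
This is a flow problem on two copies of $V(G)$. For $Y \subseteq V(G)$ put $f_v=|N(v)\cap Y|/d(v)$. By the max-flow min-cut theorem, it suffices to show that $(\rho-1)|Y|+\sum_v\min\{1,\gamma(1-f_v)\} \ge n$ for every $Y$. Writing $g(f)=\max\{0,1-\gamma(1-f)\}$, this says that
\begin{equation}\label{e:cut}
\sum_v g(f_v) \le (\rho-1)|Y|\;.
\end{equation}
Since $g(0)=0$ and $g \le 1$ on $[0,1]$, we may assume that $0<|Y|<n/(\rho-1)$.

Let $\theta=\min\{1,\rho|Y|/n\}$ and $\beta=g(\theta)/\theta \le 1$. Every $f_v$ is at most $\theta$, so $g(f_v) \le \beta f_v$ by convexity. For $u \in Y$ let $b_u=|N(u)\setminus Y|$. Counting the edges that leave $Y$ gives $\sum_{v \notin Y}g(f_v) \le \frac{\beta\rho}{n}\sum_{u \in Y}b_u$. Thus \eqref{e:cut} will follow if every $u \in Y$ satisfies
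$$
\frac{\beta\rho b_u}{n}+g(f_u) \le \rho-1\;.
$$
This is clear when $b_u \le (\rho-2)n/\rho$. Otherwise $|Y|/b_u \le \gamma-1$, so $1-f_u \ge b_u/(b_u+|Y|) \ge 1/\gamma$ and $g(f_u)=0$. Also $\rho b_u/n \le \rho(n-|Y|)/n \le \rho-\theta$. It remains to check that $\beta(\rho-\theta) \le \rho-1$. If $\beta>0$, then $\gamma-1 \ge 1/(\rho-1) \ge 1/(\rho-\theta)$ gives
$$
\beta=1-\frac{(\gamma-1)(1-\theta)}{\theta} \le 1-\frac{1-\theta}{\rho-\theta}=\frac{\rho-1}{\rho-\theta}\;. \qedhere
$$
\end{proof}

The second lemma passes from expected loads to actual loads. It uses the van der Waerden inequality, proved by Egorychev \cite{egorychev} and Falikman \cite{falikman}: a doubly stochastic matrix of order $M$ has permanent at least $M!/M^M$. Padding a matrix with identical rows in order to apply it is a standard device (compare \cite{friedland}).

\begin{lemma}\label{l:bins}
Let $K$ be a positive integer. Suppose that $n$ balls are thrown independently into finitely many bins, each ball with its own distribution, and that every bin receives at most $K$ balls in expectation. Then with probability at least $(\pi_K)^{n/K}$, no bin receives more than $K$ balls.
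\end{lemma}
\begin{proof}
Let $q_{iu}$ be the probability that ball $i$ lands in bin $u$. Put $\mu_u=\sum_iq_{iu}$ and $y_u=K-\mu_u$. Let $M$ be $K$ times the number of bins. By adding an unused bin we may assume that $M>n$. Form a matrix of order $M$ with $K$ columns for each bin. In the columns of bin $u$, row $i \le n$ has the entry $q_{iu}/K$, and each of the other $M-n$ rows has the entry $y_u/(K(M-n))$. This matrix is doubly stochastic.

Let $J_u$ be the number of balls in bin $u$, and let $\mathcal E$ be the event that $J_u \le K$ for all $u$. Group the terms of the permanent by the bins assigned to the first $n$ rows. The permanent is then seen to equal
$$
\frac{(M-n)!}{(M-n)^{M-n}}\;\E\left[\mathbf 1_{\mathcal E}\prod_u\frac{K!}{K^K}\cdot\frac{y_u^{K-J_u}}{(K-J_u)!}\right]\;.
$$
The sequence $j!\,e^j/j^j$ is increasing, so by the van der Waerden inequality the expectation is at least $e^{-n}$.

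Define $\psi(y)=-\ln\max_{j \ge 0}(e^{-y}y^j/j!)$. Then $y^j/j! \le e^{y-\psi(y)}$ for all $j$, and $K!/K^K=e^{\psi(K)-K}$. So the factor of bin $u$ is at most $e^{\psi(K)-\psi(y_u)-\mu_u}$. As $\sum_u\mu_u=n$, we obtain
$$
\Pr[\mathcal E] \ge \exp\Big(-\sum_u\big(\psi(K)-\psi(y_u)\big)\Big)\;.
$$
On the interval $[j,j+1]$ we have $\psi(y)=y-j\ln y+\ln j!$. Hence $\psi$ is increasing, $\psi(y)=y$ on $[0,1]$, and $y\psi'(y)=y-j \le 1 \le \psi(y)$ on each later interval. It follows that $\psi(y)/y$ is nonincreasing, so $\psi(K)-\psi(y_u) \le \mu_u\psi(K)/K$. Summing over $u$ and using $e^{-\psi(K)}=\pi_K$ proves the lemma.
\end{proof}

To keep the number of components small, we let the choices run only between consecutive layers of a random partition. Similar layerings are used in counting Hamilton cycles, for instance in \cite{FKL}.

\begin{proof}[Proof of Theorem \ref{t:win}]
Put $K=k-1$, $\ell=\lceil\ln^3n\rceil$ and $\eta=n^{-1/3}$. Apply Lemma \ref{l:flow} with $\rho=kn/(n-1)$, and let $p_{vu}=0$ for nonadjacent pairs. The constant $\gamma$ decreases with $\rho$, so $p_{vu} \le \gamma_k/d(v)=O(1/n)$. Also $\sum_vp_{vu} \le K+O(1/n)$.

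For a labeling $f:V(G) \to \mathbb Z_\ell$, let $q_{vu}=(1-\eta)\ell\,p_{vu}$ if $f(u)=f(v)+1$, and let $q_{vu}=0$ otherwise. Call $f$ {\em good} if
$$
1-2\eta \le \sum_uq_{vu} \le 1 \ \text{ for all } v\;, \qquad \sum_vq_{vu} \le K \ \text{ for all } u\;.
$$
Choose $f$ uniformly at random. Given the label of the fixed vertex, each of these sums has independent terms of size $O(\ell/n)$. Its mean is $1-\eta$ in the first case, and at most $K-\eta$ in the second. By Hoeffding's inequality, it deviates from its mean by more than $\eta$ with probability $\exp(-\Omega(\eta^2n/\ell^2))=o(1/n)$. Hence at least $\ell^n/2$ labelings are good.

Fix a good $f$. Take one ball and one bin for each vertex, and add $\lceil\eta n\rceil$ extra bins. Ball $v$ goes to bin $u$ with probability $q_{vu}$, and with the remaining probability it goes to a uniformly chosen extra bin. An extra bin receives at most $2 \le K$ balls in expectation. By Lemma \ref{l:bins}, with probability at least $(\pi_K)^{n/K}$ no bin receives more than $K$ balls. Draw an arc from $v$ to $u$ whenever ball $v$ lands in the bin of vertex $u$. On this event, the resulting digraph $D$ has the following properties:\\
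(i) Its arcs are edges of $G$, its out-degrees are at most $1$, and its in-degrees are at most $K$.\\
(ii) At most $K\lceil\eta n\rceil$ vertices are sinks, that is, have out-degree $0$.\\
(iii) Along each arc, $f$ increases by $1$.

Any particular such digraph appears with probability at most
$$
\prod_{v \text{ not a sink}}\frac{\ell\gamma_k}{d(v)} \le \frac{(\ell\gamma_k)^n\,n^{K\lceil\eta n\rceil}}{d(G)}=\frac{(\ell\gamma_k)^n\,e^{o(n)}}{d(G)}\;.
$$
Summing over the good labelings, the number of pairs $(f,D)$ satisfying (i)--(iii) is at least
\begin{equation}\label{e:pairs}
\frac{\ell^n}{2}\cdot(\pi_K)^{n/K}\cdot\frac{d(G)\,e^{-o(n)}}{(\ell\gamma_k)^n}=e^{-o(n)}\,d(G)\,(z_k^\dagger)^n\;.
\end{equation}

Each component of $D$ contains either a single sink or a single directed cycle, and by (iii) the length of a cycle is a multiple of $\ell$. So $D$ has at most $t=n/\ell+K\lceil\eta n\rceil=O(n/\ln^3n)$ components. Deleting one arc from each cycle and ignoring directions gives a $k$-forest $F$ with the same components. Lemma \ref{l:repair} turns $F$ into a spanning tree $T$ with maximum degree at most $k$, using $O(n/\ln^2n)$ edits.

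It remains to bound the number of pairs $(f,D)$ that lead to a given $T$. There are $n^{O(n/\ln^2n)}$ possibilities for $F$. Given $F$, we recover $D$ by naming in each component the vertex left without an outgoing arc, together with its deleted arc if it had one. This gives at most $n^{2t}$ possibilities. Given $D$, the labeling is determined by one value in each component, so there are at most $\ell^t$ possibilities for $f$. The product of these three bounds is $e^{o(n)}$. By \eqref{e:pairs}, $c_k(G) \ge e^{-o(n)}d(G)(z_k^\dagger)^n$, as required.
\end{proof}

\end{document}
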